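# A SHORT PROOF OF LOCALIZATION AND DIFFUSION FOR A HETEROPOLYMER AMONG RANDOM DROPLETS

Claude

*Autonomous unpublished manuscript*

We give short, self-contained proofs of Wüthrich's theorems on a heteropolymer in a medium with random droplets. They cover the free energy, the phase transition, tightness in the localized regime and diffusive behavior for large $h$. The last of these follows from one first moment and dominated convergence. This argument also gives a quenched central limit theorem, under a weaker hypothesis.

## 1. Introduction and main results.

1.1. *The model.* Fix $d\ge1$. The model of [14] is built from three independent objects.

1. *Droplets.* The variables $\eta_i$, $i\in\mathbb Z$, are i.i.d., equal to $1$ with probability $p\in[0,1]$ and to $-1$ otherwise. The site $(i,0)\in\mathbb Z\times\mathbb Z^d$ carries a droplet if $\eta_i=1$.

2. *Walk.* Under $P_k$, with expectation $E_k$, the process $(w(i))_{i\ge k}$ is a random walk with $w(k)=0$. Its steps are uniform on $\{x\in\mathbb Z^d:|x|^2=d\}$, where $|\cdot|$ is the Euclidean norm. They are symmetric and have identity covariance. Everything below applies equally to steps uniform on $\{-1,1\}^d$, which is the same set for $d\le 3$. We write $P=P_0$ and $E=E_0$.

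3. *Monomers.* The variables $\omega_i$, $i\in\mathbb Z$, are i.i.d. and uniform on $\{-1,1\}$.

The law of the environment $(\omega,\eta)$ is $\mathbb P$, with expectation $\mathbb E$.

*Polymer measure.* Let $\Delta_i=-1$ if $(i,w(i))$ carries a droplet, and $\Delta_i=1$ otherwise. For $\lambda\ge0$, $h\in\mathbb R$ and $k\le n$, put

$$
\frac{dQ_{k,n}}{dP_k}=\frac1{Z_{k,n}}\exp\Big\{\lambda\sum_{i=k+1}^n\Delta_i(\omega_i+h)\Big\},\tag{1}
$$

where $Z_{k,n}$ is the normalization. Restricted to the times $k,\dots,n$, this is the measure called $Q^n_{k,0}$ in [14].

1.2. *Main results.* The statements are numbered as in [14]. The first two describe the phase diagram.

THEOREM 1.1. *For all $\lambda\ge0$, $h\in\mathbb R$ and $p\in[0,1]$, the sequence $n^{-1}\log Z_{0,n}$ converges $\mathbb P$-a.s. and in $L^1(\mathbb P)$ to a constant $\Phi_p(\lambda,h)\ge\lambda h$.*

DEFINITION 1.2. The pair $(\lambda,h)$ is *localized* if $\Phi_p(\lambda,h)>\lambda h$, and *delocalized* otherwise.

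THEOREM 1.3. *Let $p\in(0,1]$. There is a continuous nondecreasing function $h_p^{(c)}:(0,\infty)\to\mathbb R$ such that, for $\lambda>0$, the pair $(\lambda,h)$ is delocalized if and only if $h\ge h_p^{(c)}(\lambda)$.*

We turn to the paths. For $d\ge3$ the walk is transient, and we set

$$
\alpha=P[w(i)\ne0\text{ for all }i\ge1]\in(0,1),\qquad m=1-p+p\,e^{-2\lambda h}\cosh(2\lambda).
$$

THEOREM 1.4 (Diffusive behavior). *Let $d\ge3$, $\lambda>0$ and $(1-\alpha)m<1$. Then $(\lambda,h)$ is delocalized. Moreover, $\mathbb P$-a.s., the law of $w(n)/\sqrt n$ under $Q_{0,n}$ converges weakly to that of a standard Gaussian vector $N$ in $\mathbb R^d$. In particular, $\mathbb P$-a.s.,*

$$
\liminf_{n\to\infty}Q_{0,n}[|w(n)|>a\sqrt n]>0\quad\text{for all }a>0,\tag{2}
$$

$$
\lim_{a\to\infty}\limsup_{n\to\infty}Q_{0,n}[|w(n)|>a\sqrt n]=0.\tag{3}
$$

REMARK. Theorem 1.4 of [14] asserts (2) and (3) when

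$$
h\ge\Big(\frac1{2\lambda}\log\cosh(2\lambda)\Big)\vee\Big(1-\frac1{2\lambda}\log\frac1{1-\alpha}\Big).
$$

The first of these lower bounds on $h$ already gives $m\le1$, so that theorem is contained in ours. Like [14], we do not treat diffusivity for $d\le2$ or in the whole delocalized regime.

THEOREM 1.5 (Localized behavior). *Let $d\ge1$, let $(\lambda,h)$ be localized, and let $0<\varepsilon<(\Phi_p(\lambda,h)-\lambda h)/\sqrt d$. There is an integer-valued random variable $\nu=\nu(\omega,\eta)<\infty$ such that, $\mathbb P$-a.s.,*

$$
Q_{-n,0}[w(0)=z]\le e^{-\varepsilon|z|}\qquad\text{for all }n\ge0\text{ and }|z|>\nu.
$$

COROLLARY 1.6. *If $(\lambda,h)$ is localized, the laws of $w(n)$ under the averaged measures $\mathbb E\,Q_{0,n}$, $n\ge0$, are tight.*

1.3. *Earlier work and method.* The model is a variant of the heteropolymer at an interface [2, 3, 12]. After a deterministic-path factor is removed in Section 2, it is a disordered pinning model in the sense of [6, 13].

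For the free energy, [14] uses Kingman's theorem for the pinned partition function. It then compares the pinned and free partition functions through a polynomial lower bound on first-return probabilities. The usual treatment of pinning models makes the same comparison ([6], Chapter 4). We avoid both steps. The free energy is defined as the *positive part* of a finite-volume supremum, so a path never has to be brought back to the axis. The superadditivity and concentration arguments that remain are standard; see [7, 13]. The convexity argument for the critical curve is taken from the copolymer literature; see [4].

The largest change concerns Theorem 1.4. The proof in [14] uses a supermartingale, a zero–one law, exponential moments of the number of returns and a Hölder–Jensen estimate. We instead dominate all the Boltzmann weights by one integrable function of the path. Its integral is the sum of the pinned partition functions. Mourrat [10] studied this series in the interior of the delocalized phase and used it to bound the free partition function; see also [1]. We need only its elementary annealed bound. The passage from convergence of densities to the central limit theorem is Rényi's mixing argument [11]. Related uses of absolute continuity for polymers appear in [5, 8].

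For Theorem 1.5 we keep the last-visit estimate of [14], which has precedents in [2, 12]. The separate large deviation lemma of [14] is no longer needed, because Proposition 2.1 below handles both directions of time at once.

Apart from textbook probability, our only tool is the bounded differences inequality [9]. Let $X$ be a function of $n$ independent variables that changes by at most $b>0$ when any one of them is changed. Then

$$
\mathbb P[|X-\mathbb EX|\ge s]\le2\exp\{-2s^2/(nb^2)\},\qquad s>0.\tag{4}
$$

## 2. Free energy and phase diagram.

Put $v_i=-2\lambda(\omega_i+h)\mathbf 1_{\{\eta_i=1\}}$. These variables are i.i.d. with $\mathbb Ee^{v_i}=m$. Fix a constant $\kappa>0$ with $|v_i|\le\kappa$. For $k\le n$ define

$$
G_{k,n}=\exp\Big\{\sum_{i=k+1}^nv_i\mathbf 1_{\{w(i)=0\}}\Big\},\qquad W_{k,n}=E_k[G_{k,n}],\qquad \widehat W_{k,n}=E_k[G_{k,n};\,w(n)=0].
$$

Since $\lambda(\Delta_i-1)(\omega_i+h)=v_i\mathbf 1_{\{w(i)=0\}}$, we have

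$$
Z_{k,n}=W_{k,n}\exp\Big\{\lambda\sum_{i=k+1}^n(\omega_i+h)\Big\},\qquad \frac{dQ_{k,n}}{dP_k}=\frac{G_{k,n}}{W_{k,n}}.\tag{5}
$$

Two inequalities will be used, both for $k\le t\le n$. Restricting to $\{w(t)=0\}$ and applying the Markov property gives

$$
W_{k,n}\ge\widehat W_{k,t}\,W_{t,n}.\tag{6}
$$

If $L$ is the last zero of $w$ in $[k,n]$, then $G_{k,n}=G_{k,L}$. Hence

$$
G_{k,n}\mathbf 1_{\{L=t\}}\le G_{k,t}\mathbf 1_{\{w(t)=0\}}.\tag{7}
$$

Let $\mathcal T=\{t\ge1:P[w(t)=0]>0\}$, a set which contains $2$. Define

$$
g_t=\mathbb E\log\widehat W_{0,t}\quad(t\in\mathcal T),\qquad F=0\vee\sup_{t\in\mathcal T}\frac{g_t}t\in[0,\kappa].\tag{8}
$$

PROPOSITION 2.1. *$\mathbb P$-a.s., both $n^{-1}\log W_{0,n}$ and $n^{-1}\log W_{-n,0}$ converge to $F$.*

PROOF. Let $f_n=\mathbb E\log W_{0,n}=\mathbb E\log W_{-n,0}$. Changing one $v_i$ changes the logarithm of any nonzero $W$ or $\widehat W$ by at most $2\kappa$. By (4) and the Borel–Cantelli lemma, $\mathbb P$-a.s.,

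$$
\log W_{0,n}=f_n+o(n),\qquad\log W_{-n,0}=f_n+o(n),\qquad\log\widehat W_{0,n}=g_n+o(n),\tag{9}
$$

the last along $n\in\mathcal T$. It remains to show that $f_n/n\to F$.

*Upper bound.* Let $\delta>0$. By (8) and (9), there is an a.s. finite $C_\delta$ with $\widehat W_{0,t}\le C_\delta e^{(F+\delta)t}$ for all $t\ge0$. Integrating (7), summing over $t$ and using $F\ge0$, we get

$$
W_{0,n}\le\sum_{t=0}^n\widehat W_{0,t}\le C_\delta(n+1)e^{(F+\delta)n}.
$$

By (9), this gives $\limsup f_n/n\le F$.

*Lower bound.* For $t\in\mathcal T$ and $n\ge t$, inequality (6) gives $f_n\ge g_t+f_{n-t}$. Iterating, we obtain $f_n\ge\lfloor n/t\rfloor g_t-\kappa t$, so $\liminf f_n/n\ge g_t/t$. Also, by Jensen's inequality,

$$
f_n\ge-\kappa\sum_{i=1}^nP[w(i)=0].
$$

The sum is $o(n)$, because $P[w(i)=0]\to0$ by the central limit theorem. Therefore $\liminf f_n/n\ge F$. □

PROOF OF THEOREM 1.1. By (5), Proposition 2.1 and the strong law of large numbers, the a.s. limit exists and equals

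$$
\Phi_p(\lambda,h)=\lambda h+F.\tag{10}
$$

The sequence is bounded in absolute value by $\lambda(1+|h|)$, so it also converges in $L^1(\mathbb P)$. □

PROOF OF THEOREM 1.3. Write $u=\lambda h$, so that $v_i=-2(\lambda\omega_i+u)\mathbf 1_{\{\eta_i=1\}}$. As a function of $(\lambda,u)\in[0,\infty)\times\mathbb R$, each $g_t$ is continuous, nonincreasing in $u$ and, by Hölder's inequality, convex. Thus

$$
D=\bigcap_{t\in\mathcal T}\{(\lambda,u):g_t(\lambda,u)\le0\}
$$

is closed, convex and stable under increasing $u$. By (8) and (10), $(\lambda,h)$ is delocalized exactly when $(\lambda,\lambda h)\in D$.

If $u\ge\lambda$, then all $v_i\le0$, so $(\lambda,u)\in D$. On the other hand, $g_2=\log P[w(2)=0]-2pu$ is positive when $u$ is sufficiently negative. Hence $D=\{u\ge u_c(\lambda)\}$ for a finite convex function $u_c$ with $u_c(0)\le0$. Such a function is continuous on $(0,\infty)$ and satisfies

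$$
u_c(\lambda)\le\frac\lambda{\lambda'}\,u_c(\lambda')\qquad\text{for }0<\lambda<\lambda'.
$$

So $h_p^{(c)}(\lambda)=u_c(\lambda)/\lambda$ has the required properties. □

## 3. Diffusive behavior for $d\ge3$.

Write $\rho_n=G_{0,n}/W_{0,n}$ for the density of $Q_{0,n}$ with respect to $P$.

LEMMA 3.1. *Let $d\ge3$ and $(1-\alpha)m<1$. Then, $\mathbb P$-a.s., $W_{0,n}$ has a limit in $(0,\infty)$ and $\rho_n$ converges in $L^1(P)$.*

PROOF. By (7), every $G_{0,n}$ is at most

$$
G^*=\sum_{t\ge0}G_{0,t}\mathbf 1_{\{w(t)=0\}}.
$$

For a fixed path, the term belonging to the $j$th return to $0$ has $\mathbb P$-mean $m^j$, where time $0$ counts as $j=0$. That return occurs with $P$-probability $(1-\alpha)^j$. By Tonelli's theorem,

$$
\mathbb E\,E[G^*]=\sum_{j\ge0}\big((1-\alpha)m\big)^j<\infty .
$$

So $G^*\in L^1(P)$ for almost every environment. Fix such an environment.

By transience, $P$-a.s. the sequence $G_{0,n}$ is eventually constant, with a value $G_\infty>0$. Dominated convergence gives $G_{0,n}\to G_\infty$ in $L^1(P)$. Hence $W_{0,n}\to E[G_\infty]\in(0,\infty)$, and $\rho_n\to G_\infty/E[G_\infty]$ in $L^1(P)$. □

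PROOF OF THEOREM 1.4. Lemma 3.1 and Proposition 2.1 give $F=0$, so $(\lambda,h)$ is delocalized.

Fix an environment for which the conclusion of the lemma holds, and let $\varphi:\mathbb R^d\to\mathbb R$ be bounded and Lipschitz. For $k<n$, the variable $\rho_k$ has $P$-mean $1$ and is independent of $w(n)-w(k)$. Since $|w(k)|\le k\sqrt d$, it follows that

$$
\Big|E\Big[\rho_n\,\varphi\Big(\frac{w(n)}{\sqrt n}\Big)\Big]-E\Big[\varphi\Big(\frac{w(n)-w(k)}{\sqrt n}\Big)\Big]\Big|\le\|\varphi\|_\infty\,E|\rho_n-\rho_k|+\mathrm{Lip}(\varphi)\frac{k\sqrt d}{\sqrt n}.
$$

For fixed $k$, the second expectation on the left tends to the mean of $\varphi(N)$, by the central limit theorem. The right-hand side tends to $0$ when $n\to\infty$ and then $k\to\infty$. This proves the weak convergence.

Consequently, for every $a>0$, $Q_{0,n}[|w(n)|>a\sqrt n]$ tends to the probability that $|N|>a$. This probability is positive and vanishes as $a\to\infty$, which gives (2) and (3). □

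## 4. The localized regime.

By (10), we now have $F>0$.

LEMMA 4.1. *Let $0<\gamma<F$ and $C=\sum_{t\ge0}e^{\gamma t}/W_{-t,0}$. Then $C<\infty$ $\mathbb P$-a.s., and*

$$
Q_{-n,0}[|w(0)|\ge r]\le Ce^{-\gamma r/\sqrt d}\qquad\text{for all }n\ge0\text{ and }r\ge0.
$$

PROOF. The series converges a.s. by Proposition 2.1. Let $L$ be the last zero of $w$ in $[-n,0]$. For $0\le t\le n$, using first (7) and then (6),

$$
Q_{-n,0}[L=-t]\le\frac{\widehat W_{-n,-t}}{W_{-n,0}}\le\frac1{W_{-t,0}}.
$$

So the $Q_{-n,0}$-mean of $e^{\gamma|L|}$ is at most $C$. Each step has length $\sqrt d$, hence $|w(0)|\le\sqrt d\,|L|$. Markov's inequality completes the proof. □

PROOF OF COROLLARY 1.6. By shift invariance of $\mathbb P$ and Lemma 4.1,

$$
\sup_{n\ge0}\mathbb E\,Q_{0,n}[|w(n)|\ge r]\le\mathbb E\big[1\wedge Ce^{-\gamma r/\sqrt d}\big].
$$

The right-hand side tends to $0$ as $r\to\infty$, by bounded convergence. □

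PROOF OF THEOREM 1.5. Choose $\gamma\in(\varepsilon\sqrt d,F)$, and let $\nu$ be the least positive integer such that $C\le e^{(\gamma/\sqrt d-\varepsilon)\nu}$. On the null set where $C=\infty$, put $\nu=1$. Almost surely, for all $n\ge0$ and $|z|>\nu$, Lemma 4.1 gives

$$
Q_{-n,0}[w(0)=z]\le Ce^{-\gamma|z|/\sqrt d}\le e^{-\varepsilon|z|}.\qquad\square
$$
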